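\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\ONE}{\mathbf{1}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{{\sc Tree$\times$Tree}}
\newcommand{\AR}{{\sc AllRects}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{On Inexact Explanations for\\ 2-D Tree- and Linearly-Ordered Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An explanation of a matrix is a sum of weighted rectangles. The rectangles are products of nodes of two given trees, or products of arbitrary intervals. Karloff, Korn, Makarychev and Rabani gave constant-factor approximation algorithms for the shortest exact explanation. They left open the version they considered more practical, in which each entry may be missed by up to $\Delta$.

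We prove that, unless P${}={}$NP, the inexact version has no constant-factor approximation. For both kinds of data it is NP-hard to approximate within $n^{1/35}$ on $n\times n$ matrices. We then show what is gained by letting the algorithm err by $(1+\eps)\Delta$. For both kinds of data we obtain the ratio $O(\eps^{-1}\log^4(2\,OPT/\eps))$, and we prove that the exponent of $1/\eps$ is optimal. If one of the two trees has at most $h$ levels, we obtain the ratio $O(h/\eps)$, and we prove that the exponent of $h$ is optimal as well. In particular, for tree-ordered data a constant ratio is NP-hard to achieve even with a fixed $\eps>0$.
\end{abstract}

\section{Introduction}
This paper is about explaining noisy data with few rectangles. Suppose that a utility records changes in electricity use in a matrix $A$, with a row for each meter and a column for each hour. Meters are grouped into streets and towns, and hours into days and weeks. The statement ``use rose by 3 units in this town during that week'' is a weighted rectangle. A list of such statements predicts a value for each cell, namely the total weight of the rectangles containing it. We want a short list with good predictions.

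Karloff, Korn, Makarychev and Rabani \cite{KKMR} introduced two forms of this problem. In \TT, the rows and the columns are the leaves of two given trees, and each side of a rectangle must be the set of leaves below a node. In \AR, each side may be any interval. For predictions that must be exactly right, they gave a 2-approximation for the first problem and a 2.56-approximation for the second.

Exactness is fragile: after a generic perturbation, however small, a matrix needs as many rectangles as it has cells. Section 3 of \cite{KKMR} therefore proposes the \emph{inexact} problems, in which every prediction need only be within a given $\Delta$ of the data, and leaves them for future work. From now on, \TT\ and \AR\ mean these inexact problems.

Our first result is that the constant ratios of \cite{KKMR} do not extend to them. Both problems are NP-hard to approximate within $n^{1/35}$, even when $\Delta=9$ and the matrix contains only five distinct integers (Theorem \ref{thm:hard}).

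A user who tolerates error $\Delta$ will often tolerate $(1+\eps)\Delta$. We call $\eps$ the \emph{slack}. We continue to compare with $OPT$, the size of the shortest explanation of error $\Delta$. With slack, both problems have an $O(\eps^{-1}\log^4(2\,OPT/\eps))$-approximation (Theorem \ref{thm:all}). For every $\eta>0$, the ratio $\eps^{-(1-\eta)}$ is NP-hard to achieve, and this holds with $\eps$ polynomially small in $n$ (Theorem \ref{thm:hard}). So no polylogarithmic factor can pay for a smaller exponent of $1/\eps$.

For trees we can say more. If one tree has at most $h$ levels, there is an $O(h/\eps)$-approximation (Theorem \ref{thm:tree}). This is a constant for shallow hierarchies and fixed slack. For every $\eta>0$ there is a fixed slack at which the ratio $h^{1-\eta}$ is NP-hard to achieve (Theorem \ref{thm:depth}). The same theorem shows that, on general trees, some power of the logarithm is needed even with slack $1/1024$.

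The algorithms are short. Large coefficients of $A$ in a suitable basis must be paid for by the optimum. The remaining coefficients are found by a linear program and then rounded. Most of our work is in the lower bounds. We show that an inexact instance can impose arbitrary short linear inequalities on its explanation, in a way that extra rectangles cannot evade. We then use such inequalities to verify a {\sc Subset Sum} solution modulo many pairs of primes. The proof of Theorem \ref{thm:hard} is self-contained and does not use the PCP theorem.

\section{Related Work}
The closest work is \cite{KKMR}, and we use two of its ideas. The random basis of Lemma \ref{lem:basis} is its 2-approximation algorithm, restated. Its NP-hardness proof replicates rows and columns so that rectangles spanning a whole row or column become essentially free, and so does ours. Agarwal et al.\ \cite{ABGYKS} solve the problem on a single tree optimally. We know of no earlier approximation guarantee for the inexact two-dimensional problems beyond what follows from treating the rows separately. We also know of no earlier inapproximability result for them.

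Natarajan \cite{Nat} treats arbitrary dictionaries under $L_2$ error. His algorithm doubles the tolerance, and its size bound depends on the conditioning of the dictionary and on the magnitude of the data. Guha and Harb \cite{GH} approximate the best error attainable with a given number of wavelets, including in the maximum norm. Ruhl, Sundararajan and Yan \cite{RSY} summarize data on products of trees by disjoint boxes, with a different objective. Our second rounding procedure follows the methods of Beck and Fiala \cite{BF} and Beck \cite{Beck} in discrepancy theory.

Sparse solutions of general linear systems have long been known to be hard to approximate \cite{ABSS,AK}. In 2026, OpenAI and then Song proved polynomial hardness factors for the nearest codeword problem without PCPs; see Gao's account \cite{Gao}. Section \ref{sec:subset} shares an outline with those reductions: a witness is recorded by one table entry per sample point, and a witness is recovered from any sufficiently sparse table. Their systems are over finite fields. We need real inequalities that tolerate additive error, and we obtain them from fingerprints modulo primes \cite{KR} and a direct argument about short lists. Gaps between single labels and lists of labels also appear in the work of Barto and Kozik \cite{BK}. In the appendix we use a geometric form of the long code \cite{BGS} with a covering test in the style of Lund and Yannakakis \cite{LY}. Lemma \ref{lem:box} was suggested by the two-dimensional small ball inequality of Talagrand \cite{Tal}.

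\section{A Few Words About Slack}
Our bounds leave some questions open. The exponents of $h$ and of $1/\eps$ are shown to be optimal separately; we do not prove that the product $h/\eps$ is needed. We have not optimized the exponent $1/35$ or the power of the logarithm. Our lower bound for \emph{fixed} slack applies to trees and to small slack. We do not know whether \AR\ has a constant ratio for each fixed slack, or whether \TT\ has one when the error may be a large multiple of $\Delta$. As usual, the lower bounds apply to randomized algorithms under the corresponding randomized complexity assumptions.

\section{Formal Definitions and Examples}
Write $[n]=\{1,\dots,n\}$, and let $\|A\|$ be the largest absolute value of an entry of $A$. Inputs are rational, and $\Delta>0$. We identify a tree node with the set of leaves below it, and we order the leaves so that every node is an interval. Thus a rectangle allowed in \TT\ is also allowed in \AR. A tree has $h$ \emph{levels} if its longest root-to-leaf path has $h$ nodes. Any laminar family, together with the singletons and the whole set, defines a tree.

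\begin{definition}
An \emph{explanation} of size $k$ is a sum $B=\sum_R w_R\ONE_R$ over $k$ allowed rectangles, with real weights. Its \emph{error} is $\|A-B\|$. Let $OPT=OPT(A,\Delta)$ be the least size of an explanation of error at most $\Delta$. An \emph{$\alpha$-approximation with slack $\eps\in[0,1]$} is an explanation of size at most $\alpha\cdot OPT$ and error at most $(1+\eps)\Delta$.
\end{definition}

A \emph{corner} of a matrix $B$ is a position $(i,j)$ at which
\[
B(i,j)-B(i-1,j)-B(i,j-1)+B(i-1,j-1)\ne0 .
\]
A sum of $k$ weighted rectangles has at most $4k$ corners.

\medskip\noindent{\bf Example.} In \AR, the identity
\[
A=\left[\begin{smallmatrix}51&48&22\\49&52&19\\20&21&18\end{smallmatrix}\right]
=20\left[\begin{smallmatrix}1&1&1\\1&1&1\\1&1&1\end{smallmatrix}\right]
+30\left[\begin{smallmatrix}1&1&0\\1&1&0\\0&0&0\end{smallmatrix}\right]
+\left[\begin{smallmatrix}1&-2&2\\-1&2&-1\\0&1&-2\end{smallmatrix}\right]
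\]
shows that $OPT(A,2)\le2$.

\medskip\noindent{\bf Example.} Let $\Delta=9$, and consider only explanations with $\|B\|\le9$. An entry $A(i,j)=9$ says that $B(i,j)\ge0$. An entry $-9$ says that $B(i,j)\le0$. An entry $0$ says nothing. These one-sided and vacuous conditions are the source of our lower bounds.

\section{Approximation Algorithm for \TT}\label{sec:tree}
We begin with a basis in which short explanations remain short.

\begin{lemma}\label{lem:basis}
For a tree-ordered or linearly-ordered dimension, one can sample a family of allowed sets whose indicators form a basis with the following properties.
\begin{enumerate}
\item Each coefficient of a vector is one of its entries or the difference of two entries.
\item The indicator of any allowed set has at most 2 nonzero coefficients in expectation.
\end{enumerate}
For a linear order the family is deterministic.
\end{lemma}
\begin{proof}
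For a linear order take the suffixes. For a tree, let each internal node independently choose a uniformly random child. Let $l(u)$ be the leaf reached from $u$ by following the choices, and let $p(u)$ be the parent of $u$. Every vector $z$ satisfies
\[
z=z_{l(root)}\ONE_{root}+\sum_{u\ne root}\big(z_{l(u)}-z_{l(p(u))}\big)\ONE_u ,
\]
because the sum telescopes at each leaf. The terms of chosen nodes vanish. So the root and the unchosen nodes span. The map $l$ is a bijection from these nodes to the leaves, so they form a basis. This proves Part 1.

Let $N(v)$ count the nonzero coefficients of $\ONE_v$. If $v$ is the root or is unchosen, then $N(v)=1$. If $v$ is chosen among $d$ children, then $\ONE_v$ is $\ONE_{p(v)}$ minus $d-1$ basis vectors. Also $N(p(v))$ depends only on choices made above $p(v)$. By induction on depth,
\[
\Exp N(v)\le \frac{d-1}{d}+\frac{2+(d-1)}{d}=2. \qedhere
\]
\end{proof}

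Products of two independently sampled families give a basis of allowed rectangles. Write $\hat A_R$ for the coefficient of $\ONE_R$ in $A$. It is a signed sum of at most four entries of $A$.

\medskip\hrule\medskip
\noindent\textbf{Algorithm for both problems} ($0<\eps\le1$)
\begin{enumerate}
\item Sample the basis, and let $H=\{R:|\hat A_R|>4\Delta\}$.
\item Over weights $w$ on the basis, solve the linear program
\[
W=\min\Big\{\sum_{R\notin H}|w_R| \ :\ \Big\|A-\sum_R w_R\ONE_R\Big\|\le\Delta\Big\}.
\]
\item Keep the terms in $H$. Round $\sum_{R\notin H}w_R\ONE_R$ to a short sum that differs from it by at most $\eps\Delta$ in every cell.
\end{enumerate}
\hrule\medskip

\begin{lemma}\label{lem:lp}
Fix an optimal explanation $B^*$, and let $k'$ be its number of nonzero coefficients in the sampled basis. Then $\Exp k'\le4\,OPT$, $|H|\le k'$ and $W\le8\Delta k'$.
\end{lemma}
\begin{proof}
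The first claim follows from Lemma \ref{lem:basis}. For every $R$ we have $|\hat A_R-\hat B^*_R|\le4\Delta$. Hence $\hat B^*_R\ne0$ for $R\in H$, and $|\hat B^*_R|\le8\Delta$ for $R\notin H$. Finally, $\hat B^*$ is feasible for the linear program.
\end{proof}

\begin{theorem}\label{thm:tree}
Suppose that one of the two trees has at most $h$ levels. In randomized polynomial time one can find an explanation of error at most $(1+\eps)\Delta$ and expected size at most $(36h/\eps)\,OPT$.
\end{theorem}
\begin{proof}
Say the column tree has at most $h$ levels, and put $\delta=\eps\Delta/h$. For a row node $u$ and a column node $v$, let $w(u,v)$ be the weight of $u\times v$ in the sum to be rounded. Let $f_v(u)$ be the sum of $w(u',v)$ over the ancestors $u'$ of $u$, including $u$. For uniform $\xi\in[0,1)$, set
\[
\tilde f_v(u)=\delta\lfloor f_v(u)/\delta+\xi\rfloor,\qquad \tilde w(u,v)=\tilde f_v(u)-\tilde f_v(p(u)),
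\]
where both $f_v$ and $\tilde f_v$ are $0$ above the root. Replacing $w$ by $\tilde w$ changes cell $(i,j)$ by $\sum_{v\ni j}(\tilde f_v(i)-f_v(i))$. This is at most $h\delta=\eps\Delta$ in absolute value.

We have $\Pr(\tilde w(u,v)\ne0)\le|w(u,v)|/\delta$. Only polynomially many intervals of values of $\xi$ give different results, so we can find a $\xi$ that leaves at most $W/\delta$ nonzero weights. The output has size at most $k'(1+8h/\eps)\le 9hk'/\eps$. Now apply Lemma \ref{lem:lp}.
\end{proof}

\section{Approximation Algorithm for \AR}
The next rounding procedure only reweights the rectangles it is given. It therefore works for \AR\ and also for trees of any depth.

\begin{lemma}\label{lem:round}
Given weighted rectangles with $\sum|w_R|\le W$, and $\delta>0$, put $\rho=2+W/\delta$. In polynomial time one can find new weights, $O(\rho\log^4\rho)$ of them nonzero, that change no cell by more than $\delta$.
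\end{lemma}
\begin{proof}
We proceed in rounds, none of which increases $\sum|w_R|$. Suppose $s\ge32$ weights are nonzero. Let $Q$ consist of the $r=\lceil s/2\rceil$ of them that are smallest in absolute value. Each is at most $2W/s$ in absolute value.

Sort $Q$ in four ways: by first row, last row, first column and last column. Put $\ell=\lceil\log_2s\rceil+1$. In each order, every prefix is a disjoint union of at most $\ell$ dyadic blocks, and every rectangle lies in at most $\ell$ blocks. A \emph{canonical set} is the intersection of a block from one of the two row orders with a block from one of the two column orders. Each rectangle lies in at most $t=4\ell^2$ canonical sets. The indicator of $(i,j)\in[i_1,i_2]\times[j_1,j_2]$ is
\[
\big(\ONE(i_1\le i)-\ONE(i_2<i)\big)\big(\ONE(j_1\le j)-\ONE(j_2<j)\big).
\]
So the set of members of $Q$ containing a given cell is a signed sum of at most $t$ canonical sets.

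Fewer than $r/8$ canonical sets have more than $8t$ members. Call these big. Find a vertex of the polytope of all $\lambda\in[0,2]^Q$ satisfying
\[
\sum_Q\lambda_R=r,\qquad \sum_Q\lambda_R|w_R|=\sum_Q|w_R|,\qquad \sum_C\lambda_Rw_R=\sum_Cw_R\quad\text{for all big }C.
\]
The polytope contains the all-ones vector. At a vertex, at most $r/8+2\le r/4$ coordinates lie strictly between 0 and 2. At most $r/2$ equal 2, so at least $r/4\ge s/8$ equal 0. Replace $w_R$ by $\lambda_Rw_R$ on $Q$. The support shrinks to at most $7s/8$, and each cell changes by at most $t\cdot8t\cdot2W/s=O(W\log^4s/s)$.

Stop when $s<s^*=c\rho\log^4\rho$. Since $s$ decreases geometrically, the total change in a cell is $O(W\log^4s^*/s^*)$. This is at most $\delta/2$ for a large enough constant $c$. To keep the numbers short, truncate the weights toward zero to multiples of $\delta/(2s_0^2)$ after every round, where $s_0$ is the initial support size. There are at most $s_0$ rounds, so this adds at most $\delta/2$.
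\end{proof}

Use Lemma \ref{lem:round} with $\delta=\eps\Delta$ in Step 3. Then $\rho\le2+8k'/\eps$. For \AR\ we have $k'\le4\,OPT$. For trees, $k'\le8\,OPT$ with probability at least $1/2$. If $OPT=0$, the output is empty. This gives the following theorem.

\begin{theorem}\label{thm:all}
For \AR, an $O(\eps^{-1}\log^4(2\,OPT/\eps))$-approximation with slack $\eps$ can be found in deterministic polynomial time. For \TT, one can be found in polynomial time with probability at least $1/2$.
\end{theorem}

\begin{remark}
The proof extends to arrays of any fixed dimension $d$, each dimension being tree-ordered or linearly-ordered. Replace 4 by $2^d$ in Step 1, and take $t=(2\ell)^d$ in Lemma \ref{lem:round}. The ratio becomes $O_d(\eps^{-1}\log^{2d}(2\,OPT/\eps))$.
\end{remark}

\section{NP-hardness of \TT\ and \AR}
\begin{theorem}\label{thm:hard}
Both \TT\ and \AR\ are NP-hard to approximate within $n^{1/35}$ on $n\times n$ matrices. Moreover, for every fixed $\eta>0$ it is NP-hard to find an $\eps^{-(1-\eta)}$-approximation with slack $\eps$, where $\eps$ is part of the input and $1/n\le\eps\le n^{-1/35}$.

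Both statements hold when $\Delta=9$, all entries lie in $\{-10,-9,-8,0,9\}$, and, for \TT, the row tree has five levels.
\end{theorem}

\subsection{From Inequalities to Matrices}
\begin{definition}
A \emph{test system} of arity $r$ concerns an unknown real $M\times M$ matrix $F$. It consists of two trees $U_1,U_2$ on $[M]$, whose nodes are intervals, and a list of \emph{tests}
\[
\sum_{s=1}^{r'}\sigma_sF(I_s,J_s)\le c,\qquad 1\le r'\le r,\quad \sigma_s=\pm1,\quad c\in\{-1,0,1\}.
\]
A matrix \emph{$\tau$-passes} if it violates no test by more than $\tau$. When counting corners, we extend $F$ by an all-zero row 0 and column 0.
\end{definition}

\begin{lemma}\label{lem:embed}
Given a system of $T$ tests of arity $r$ and an integer $G\ge1$, put $\Delta=2r+1$. In time polynomial in $M,T,r,G$ one can construct an $n\times n$ matrix $A$ and trees $T_1,T_2$. The entries of $A$ lie in $\{0,\pm\Delta,-\Delta\pm1\}$, we have $G^2\le n=O(G^2(M+rT)^2)$, and $T_i$ has three more levels than $U_i$. For every $\eps\ge0$, with $\tau=4r\Delta\eps$, the following hold.
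\begin{enumerate}
\item Suppose a 0--1 matrix $F$ passes all tests and is a sum of $k$ weighted rectangles of $U_1\times U_2$. Then $A$ has a \TT\ explanation of size at most $(k+2)n$ and error at most $\Delta$.
\item Suppose $A$ has an \AR\ explanation of size less than $Gn/4$ and error at most $(1+\eps)\Delta$. Then some $F$ with fewer than $G$ corners $\tau$-passes.
\item Suppose $A$ has such an explanation in \TT. Then some sum $F$ of fewer than $G$ weighted rectangles of $U_1\times U_2$ $\tau$-passes.
\end{enumerate}
\end{lemma}
\begin{proof}
We first build a square matrix called the \emph{tile}. Each of its rows and columns has a \emph{tag} in $\{0,\dots,M\}$.

For a test with $r'$ terms, create new rows $i_1,\dots,i_{2r'}$ and new columns $j_1,\dots,j_{2r'}$. Rows $i_{2s-1},i_{2s}$ get tags $0,I_s$. Columns $j_{2s-1},j_{2s}$ get tags $0,J_s$ if $\sigma_s=1$, and tags $J_s,0$ if $\sigma_s=-1$. Put $i_{2r'+1}=i_1$. Write $-\Delta$ in the cells $(i_u,j_u)$ and $\Delta$ in the cells $(i_{u+1},j_u)$, and then add $c$ to the cell $(i_1,j_1)$. These $4r'$ cells are the \emph{cycle} of the test.

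Make $2G$ copies of this whole collection of cycles, on disjoint rows and columns. To each copy add one spare row and one spare column of each tag. All other entries are 0. Sort the rows by tag and then by copy, and do the same for the columns. The rows, or the columns, with a given tag and copy form a contiguous \emph{band}.

If the tile is $N\times N$, let $A$ be an $N\times N$ array of identical tiles. So $A$ has $n=N^2$ rows, $n$ columns and $n$ tiles. The root of $T_1$ has a child for each row of tiles. Each such child has two subtrees: a node for tag 0, and a copy of $U_1$ on the other tags. Below each tag hang its rows. The tree $T_2$ is built from $U_2$ in the same way.

The construction rests on one identity. Suppose that, on the rows and columns of a cycle,
\begin{equation}\label{eq:form}
B(i,j)=\Phi(\mathrm{tag}(i),\mathrm{tag}(j))+x_i+y_j .
\end{equation}
Put $F(I,J)=\Phi(I,J)-\Phi(I,0)-\Phi(0,J)+\Phi(0,0)$. The $x$'s and $y$'s cancel around the cycle, so
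\begin{equation}\label{eq:cycle}
\sum_{u=1}^{2r'}\big(B(i_u,j_u)-B(i_{u+1},j_u)\big)=\sum_{s=1}^{r'}\sigma_sF(I_s,J_s).
\end{equation}
If $B$ has error at most $(1+\eps)\Delta$, the entries on the cycle force the left side to be at most $c+4r'\eps\Delta\le c+\tau$.

\emph{Part 1.} Define $B$ by \eqref{eq:form} with $\Phi=F$. The cells of a cycle other than $(i_1,j_1)$ form a path. Starting from $x_{i_1}=0$, choose the $x$'s and $y$'s along this path so that $B$ vanishes on it. On spare rows and columns put $x=y=0$. At most $r$ cells of a cycle have both tags nonzero. Hence $|x_i|,|y_j|\le r$, and $\|B\|\le\Delta$. By \eqref{eq:cycle}, $B(i_1,j_1)\in[-r,c]$, which is within $\Delta$ of $c-\Delta$. So the error is at most $\Delta$ in every cell. Use the same $x,y$ in all tiles. This takes one rectangle per row of $A$, one per column, and $k$ per tile.

\emph{Part 2.} The explanation $B$ has fewer than $Gn$ corners. So in some tile fewer than $G$ corners have their $2\times2$ window inside the tile. Such a corner \emph{spoils} a copy if the two rows of its window, or the two columns, lie in one band of that copy. A corner spoils at most two copies, so some copy is unspoiled.

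Within the tile, two rows in one band of that copy differ by a constant, and the same holds for columns. Hence \eqref{eq:form} holds on this copy, where $\Phi$ is the restriction of $B$ to its spare rows and columns. Thus $F$ $\tau$-passes. The expression that defines a corner of $F$ at $(I,J)$ is the sum of the corresponding expressions for $B$ over the windows between spare rows $I-1,I$ and spare columns $J-1,J$. These sets of windows are disjoint. So $F$ has fewer than $G$ corners.

\emph{Part 3.} A rectangle with a root as one side contributes only to the $x$'s or $y$'s. Every other rectangle lies in a single tile, and some tile contains fewer than $G$ of them. A side that is a leaf of $T_1$ or $T_2$ spoils the copy containing that row or column. Again some copy is unspoiled. On it, \eqref{eq:form} holds with $\Phi$ a sum of fewer than $G$ rectangles $S\times S'$. Here each side is the set of all tags, the set $\{0\}$, or a node of $U_1$ or $U_2$. Such a rectangle contributes a multiple of
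\[
(\ONE_S(I)-\ONE_S(0))(\ONE_{S'}(J)-\ONE_{S'}(0))
\]
to $F$. On $[M]$, each factor is zero, or minus the indicator of the root, or the indicator of a node.
\end{proof}

\subsection{{\sc Subset Sum} Modulo Pairs of Primes}\label{sec:subset}
We are given nonnegative integers $a_1,\dots,a_m$ and a target $a^*$. By padding with zeros, assume that $m$ is a large power of two and that $a^*$ and $\sum a_i$ are less than $2^m$. For a constant integer $K\ge1$, put
\[
\delta=\frac1{8m^2},\qquad L=m^K,\qquad q=\frac{mL^2}{\delta}.
\]
Let $\mathcal P$ be the set of the first $q$ primes. For $p,p'\in\mathcal P$, write
\[
\langle a\rangle=(a\bmod p,\ a\bmod p')\in\Z_p\times\Z_{p'},
\]
with the pair of primes understood from the context. We apply this notation elementwise to pairs and sets.

Place the items at the leaves of a complete binary tree. For each internal node $v$, with children $v_0,v_1$, and each $(p,p')\in\mathcal P^2$, create a \emph{table} $(v,p,p')$. Its \emph{labels} are the pairs $(z_0,z_1)\in(\Z_p\times\Z_{p'})^2$ that obey two rules:
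\begin{itemize}
\item If $v_i$ is a leaf holding item $a$, then $z_i\in\{\langle0\rangle,\langle a\rangle\}$.
\item If $v$ is the root, then $z_0+z_1=\langle a^*\rangle$.
\end{itemize}
A label has five \emph{views}. The first three are $z_0$, $z_1$ and $z_0+z_1$. The \emph{left} view is the pair of first coordinates, in $\Z_p^2$. The \emph{right} view is the pair of second coordinates, in $\Z_{p'}^2$. We \emph{link} the following pairs of views:
\begin{itemize}
\item the view $z_i$ of $(v,p,p')$ and the sum view of $(v_i,p,p')$, whenever $v_i$ is internal;
\item the right view of $(v,p,p')$ and the left view of $(v,p',p'')$, for all $p,p',p''$.
\end{itemize}
A subset summing to $a^*$ gives one label per table, namely the residues of its sums below $v_0$ and $v_1$. All linked views then agree. The next lemma is a robust converse.

\begin{lemma}\label{lem:lists}
Suppose that some tables are declared \emph{light}, and that for every $v$ at most $\delta q^2$ of the tables of $v$ are not light. Suppose each light table carries a probability distribution supported on at most $L$ labels. Suppose also that, for every link between light tables, the distributions of the two views have total variation distance at most $\delta$. Then some subset sums to $a^*$.
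\end{lemma}
\begin{proof}
Working upward, we construct for each node $v$ a set $S_v$ of at most $L$ subset sums of the items below $v$. For internal $v$, let $g_v(p,p')$ be the probability that $z_0+z_1\notin\langle S_v\rangle$ in table $(v,p,p')$. If the table is not light, put $g_v(p,p')=1$. Let $e_v$ be the average of $g_v$ over $\mathcal P^2$. For a leaf holding $a$, put $S_v=\{0,a\}$ and $e_v=0$. We will ensure that
\begin{equation}\label{eq:rec}
e_v\le2(e_{v_0}+e_{v_1})+11\delta .
\end{equation}

Let $\Theta=S_{v_0}\times S_{v_1}$. Let $f(p,p')$ be the probability that the label of $(v,p,p')$ is outside $\langle\Theta\rangle$, or 1 if the table is not light. The links to the children give
\[
\Exp f\le e_{v_0}+e_{v_1}+3\delta .
\]
Call a prime \emph{good} if reduction modulo that prime is injective on both $S_{v_0}$ and $S_{v_1}$, and hence on $\Theta$. A nonzero integer of absolute value below $2^m$ has fewer than $m$ prime divisors. So at most $mL^2=\delta q$ primes are not good.

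The set $\Theta$ may have $L^2$ elements, and we use one table to prune it. Choose $p_0,p_1,p_2,p_3\in\mathcal P$ independently and uniformly. Suppose that $(v,p_0,p_1)$ is light and $p_1$ is good. Then let $\Theta'$ consist of those $\theta\in\Theta$ for which $\theta\bmod p_1$ is the right view of a label in the support of $(v,p_0,p_1)$. Otherwise let $\Theta'$ be empty. In both cases $|\Theta'|\le L$. Put $S_v=\{s_0+s_1:(s_0,s_1)\in\Theta'\}$.

Suppose now that the tables $(v,p_0,p_1)$, $(v,p_1,p_2)$ and $(v,p_2,p_3)$ are light and that $p_1,p_2$ are good. Draw a label from the second table. Except with probability $f(p_1,p_2)+\delta$, it equals $\langle\theta\rangle$ for some $\theta\in\Theta$, and its left view is the right view of a label in the support of the first table. In that case $\theta\in\Theta'$. By the next link, the left view of the third table lies in $\Theta'\bmod p_2$ except with probability $f(p_1,p_2)+2\delta$. The label of the third table lies in $\langle\Theta\rangle$ except with probability $f(p_2,p_3)$. Since $p_2$ is good, these two events together put the label in $\langle\Theta'\rangle$. Therefore, for every choice of the four primes,
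\begin{align*}
g_v(p_2,p_3)\le{}& f(p_1,p_2)+f(p_2,p_3)+2\delta\\
&+\ONE\big((v,p_0,p_1)\text{ not light}\big)+\ONE(p_1\text{ not good})+\ONE(p_2\text{ not good}).
\end{align*}
The right side has expectation at most $2\Exp f+5\delta$. The set $S_v$ depends only on $p_0,p_1$, so we can fix these two primes to obtain \eqref{eq:rec}.

By induction, a node of height $j$ has $e_v\le\frac{11}3(4^j-1)\delta$. Thus $e_{root}<4m^2\delta=1/2$. On the other hand, every label at the root has sum $\langle a^*\rangle$. Suppose $a^*\notin S_{root}$. Then $a^*$ is congruent to a member of $S_{root}$ modulo at most $mL\le\delta q$ primes. This gives $e_{root}\ge1-\delta$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hard}}
We build a test system that uses only row 1 of $F$. For each table and each of its five views, reserve a \emph{strip} of consecutive columns. A strip starts with a separator column. It continues with one column per label, sorted so that labels with the same value of the view are consecutive. For a label column $J$, put $w_J=F(1,J)-F(1,J-1)$. We require the following.
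\begin{enumerate}
\item Every $w_J$ is nonnegative, and the $w_J$ in each strip sum to 1.
\item Each label has the same $w_J$ in all five strips of its table.
\item For each link and each value of the linked views, the $w_J$ of the labels with that value have the same sum in the two corresponding strips.
\end{enumerate}
A sum of consecutive $w_J$ is a difference of two entries of $F$. Write each equation as two inequalities and drop the vacuous ones. This gives tests of arity $r=4$. Let $U_1$ be a star, and let $U_2$ be the tree defined by the suffixes of the strips. Apply Lemma \ref{lem:embed} with
\[
G=\delta Lq^2,\qquad \eps=\frac{\delta}{720L}.
\]
Then $\Delta=9$, $\tau=144\eps=\delta/(5L)$, and $T_1$ has five levels.

Suppose a subset sums to $a^*$. In each strip, set $F(1,\cdot)=1$ from the column of the correct label to the end of the strip. Set $F=0$ elsewhere. This passes all tests and uses $5(m-1)q^2$ rectangles. Hence $OPT\le5mq^2n$ in both problems.

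Conversely, suppose $A$ has an explanation of size less than $Gn/4$ and error at most $(1+\eps)\Delta$, in either problem. Part 2 of Lemma \ref{lem:embed} gives a matrix $F$ that $\tau$-passes. Each nonzero $w_J$ is a corner of $F$, so there are fewer than $G$ of them. Declare a table light if its five strips contain at most $L$ nonzero $w_J$ in all. Fewer than $G/L=\delta q^2$ tables are not light.

For a light table, let $\mu$ be the positive part of its first strip, normalized to have sum 1. The negative entries of that strip have total absolute value at most $L\tau$. The positive entries sum to within $(L+1)\tau$ of 1. So the first strip is within $3L\tau$ of $\mu$ in the $\ell_1$ norm. By requirement 2, every strip of the table is within $4L\tau$ of $\mu$.

Consider a link between light tables. At most $2L$ values of the view carry a nonzero sum on either side, and for each of them the two sums differ by at most $\tau$. Hence the distributions of the two views are within $4L\tau+2L\tau+4L\tau$ in $\ell_1$. Their total variation distance is at most $5L\tau=\delta$. By Lemma \ref{lem:lists}, a subset sums to $a^*$.

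Thus {\sc Subset Sum} is decided by any algorithm with slack at most $\eps$ and ratio less than
\[
\frac{G}{20mq^2}=\frac{m^{K-3}}{160}.
\]
It remains to compare this ratio with $1/\eps=5760\,m^{K+2}$ and with $n$. The primes are $O(q\log q)$. So a table has $O(q^4\log^4q)$ labels, and a view has $O(q^2\log^2q)$ values. There are fewer than $mq^2$ tables and $O(mq^3)$ links. Hence $M$ and $T$ are $O(mq^6\log^4q)$. As $q=8m^3L^2$, we get
\[
1/\eps\le G^2\le n\le m^{34K+c_0}
\]
for an absolute constant $c_0$ and all large $m$. The reduction therefore runs in polynomial time. For a large enough constant $K$, the ratio exceeds both $n^{1/35}$ and $\eps^{-(1-\eta)}$, and $\eps\le n^{-1/35}$. \qed

\appendix
\section{NP-hardness of \TT\ with Fixed Slack}
\begin{theorem}\label{thm:depth}
The following hold for \TT.
\begin{enumerate}
\item For every $\eta>0$ there is an $\eps>0$ such that, for all large enough constants $h$, finding an $h^{1-\eta}$-approximation with slack $\eps$ is NP-hard on trees with at most $h$ levels.
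\item With slack $1/1024$, every constant ratio is NP-hard to achieve. With the same slack, for some $\gamma>0$, the ratio $(\log n)^\gamma$ is not achievable in polynomial time unless $\mathrm{NP}\subseteq\mathrm{DTIME}(N^{O(\log\log N)})$.
\end{enumerate}
\end{theorem}

We encode a symbol from $[t]$ by the shape of the rectangles used in a \emph{box}. Fix an integer $C\ge1$, and put $D=2^{t+4}C$ and $P=D^{t+1}$. The rows of a box are the strings $X\in[D]^t$, and its columns are the strings $Y\in[D]^t$. A row node fixes $X_1,\dots,X_i$, for some $0\le i\le t$. A column node fixes $Y_j,\dots,Y_t$, for some $1\le j\le t+1$. Their product is a rectangle of \emph{type} $(i,j)$. For a cell, define
\[
Z(X,Y)=\{a\in[t]:X_a\equiv Y_a \pmod 2\}.
\]
Let $\chi_a$ be the indicator of the cells with $a\notin Z$. It is a sum of $P/2$ rectangles of type $(a,a)$.

\begin{lemma}\label{lem:box}
Let $\tau>0$, and let $F$ be a sum of at most $CP$ weighted rectangles of a box. Suppose that $F\ge-\tau$ everywhere, and that $F\le\tau$ on the cells with $Z=[t]$. Then some cell has $F\le3\tau$ and $|Z|\le16C$.
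\end{lemma}
\begin{proof}
For each of the $2t$ digits, independently keep one random even value and one random odd value. A rectangle of type $(i,j)$ meets the resulting subgrid with probability $(2/D)^{t+1+i-j}$. So the expected number of rectangles with $i>j$ that meet it is at most $2^{t+2}C/D=1/4$. For $i=j$ the expected number is at most $2^{t+1}C$. By Markov's inequality, some subgrid meets no rectangle with $i>j$ and at most $2^{t+2}C$ with $i=j$. Identify this subgrid with $\{0,1\}^t\times\{0,1\}^t$ by parity.

Regard a cell as a walk through the states $(X_1,\dots,X_a,Y_{a+1},\dots,Y_t)$, for $a=0,\dots,t$. Step $a$ replaces $Y_a$ by $X_a$. Its \emph{switch} is specified by $a$ and the other $t-1$ bits. A rectangle of type $(a,a)$ consists of the walks that make one particular move at one particular switch. Call that switch \emph{stuck}.

We compare two families of $2^t$ walks, each with one walk from every initial state. Walks in $Q_0$ never flip a bit. Walks in $Q_1$ flip the bit at every switch that is not stuck, and keep it at stuck switches. In both families each step permutes the states, so each state is visited exactly once at each time.

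Membership in a rectangle of type $(i,j)$ with $i<j$ depends only on the state at time $i$. So such a rectangle contains equally many cells of $Q_0$ and $Q_1$. The same holds for the rectangles with $i=j$, because the families make the same moves at stuck switches. Therefore
\[
\sum_{Q_1}F=\sum_{Q_0}F\le2^t\tau .
\]
Each stuck switch contributes 2 to $\sum_{Q_1}|Z|$. Thus, over $Q_1$, the nonnegative quantities $F+\tau$ and $|Z|$ have averages at most $2\tau$ and $8C$. Each exceeds twice its bound on fewer than half of the cells. Any remaining cell is as required.
\end{proof}

\begin{lemma}\label{lem:csp}
Fix $\kappa\ge2$, and put $\eps=1/(128\kappa^3)$. Consider a constraint satisfaction instance with alphabet $[t]$ and $E$ constraints, each on at most $\kappa$ variables. In time $(ED^t)^{O(\kappa)}$ one can construct a \TT\ instance, with trees of $t+5$ levels, and a number $k_0$ such that the following hold.
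\begin{enumerate}
\item If some assignment satisfies at least a $1-1/C$ fraction of the constraints, then $OPT\le k_0$.
\item If every assignment satisfies less than a $\frac34(16C)^{-\kappa}$ fraction, then every explanation of error at most $(1+\eps)\Delta$ has size at least $k_0C/(32\kappa)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each occurrence of a variable in a constraint, create a box belonging to that variable. For each constraint, also create $CP$ blocks of size $2\times2$, called its \emph{excuses}. The \emph{value} of an excuse is its first diagonal entry minus its second. Place all boxes and excuses along the diagonal of $F$. The root of $U_1$ has their row sets as children, with the row tree of each box below its set. Define $U_2$ likewise. These trees have $t+2$ levels.

The tests are as follows. In each box, $F\ge0$ everywhere, and $F\le0$ where $Z=[t]$. Next take a constraint, one of its excuses, and, for each variable $v$ of the constraint, a cell $c_v$ in any box of $v$. If no choice of symbols from the sets $Z(c_v)$ satisfies the constraint, require
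\begin{equation}\label{eq:cover}
\sum_vF(c_v)+(\text{value of the excuse})\ge1 .
\end{equation}
The arity is $r=\kappa+2$. Apply Lemma \ref{lem:embed} with $G=CPE/4$, and put $k_0=2\kappa EPn$. Then $Gn/4=k_0C/(32\kappa)$, and
\[
\tau=4(\kappa+2)(2\kappa+5)\eps<\frac1{3\kappa+1}.
\]

For Part 1, write $\chi_a$ in every box of a variable that is assigned $a$. Put a 1 in the first diagonal cell of every excuse of every violated constraint. Set $F=0$ elsewhere. If all $F(c_v)$ vanish, then each $Z(c_v)$ contains the symbol assigned to $v$. So all tests \eqref{eq:cover} hold, as do the tests inside the boxes. The number $k$ of rectangles is at most $\kappa EP/2+EP$, so $(k+2)n\le k_0$.

For Part 2, suppose there is a shorter explanation. Part 3 of Lemma \ref{lem:embed} gives a sum $F$ of fewer than $G$ rectangles that $\tau$-passes. Call a rectangle \emph{local} if it is not $[M]\times[M]$. A local rectangle meets at most one box or excuse. Call a box \emph{crowded} if at least $CP$ local rectangles meet it. Call a constraint \emph{excused} if each of its excuses is met by a local rectangle. The numbers of crowded boxes and excused constraints add up to less than $E/4$. So at least $3E/4$ constraints are unexcused and have no crowded box among their own occurrences.

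For each variable $v$ that has an uncrowded box, Lemma \ref{lem:box} gives a cell $c_v$ with $F(c_v)\le3\tau$ and $|Z(c_v)|\le16C$. Each of the $3E/4$ constraints has an excuse of value 0. With that excuse, the left side of \eqref{eq:cover} is at most $3\kappa\tau<1-\tau$. So this inequality is not a test, and some choice from the sets $Z(c_v)$ satisfies the constraint. Assign each $v$ a random member of $Z(c_v)$, or an arbitrary symbol if there is none. In expectation this satisfies at least a $\frac34(16C)^{-\kappa}$ fraction of the constraints, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
For Part 1 we use a theorem of Chan \cite{Chan}. Let $\kappa\ge3$, let $t$ be prime, and let $\mathcal C$ be a subgroup of $\Z_t^\kappa$ on which every two coordinates are jointly uniform. Consider instances whose constraints require a $\kappa$-tuple of variables to lie in a given coset of $\mathcal C$. For every $\xi>0$, it is NP-hard to tell whether at least a $1-\xi$ fraction, or at most a $|\mathcal C|/t^\kappa+\xi$ fraction, of the constraints can be satisfied. (Weights on constraints can be simulated by repetition.)

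Fix $\kappa\ge3$ with $\kappa>2/\eta$. Let $t$ be the largest prime not exceeding $h-5$. Let $\mathcal C$ consist of the evaluations of affine functions at $\kappa$ distinct points of $\Z_t$, so that $|\mathcal C|=t^2$. Take $\xi=t^{-\kappa}$ and $C=\lfloor t^{1-2/\kappa}/32\rfloor$. Then $\xi\le1/C$ and $t^{2-\kappa}+\xi<\frac34(16C)^{-\kappa}$. Lemma \ref{lem:csp} gives a gap of $\Omega_\kappa(h^{1-2/\kappa})$. This exceeds $h^{1-\eta}$ for large $h$.

For Part 2 we use the PCP theorem \cite{ALMSS} with parallel repetition \cite{Raz}. For every $\ell\ge1$, these reduce a 3SAT instance of size $N$, in time $N^{O(\ell)}$, to constraints on two variables over an alphabet of size $t=2^{O(\ell)}$. Either all constraints are satisfiable, or at most a $2^{-\Omega(\ell)}$ fraction are. For large $\ell$, Lemma \ref{lem:csp} applies with $\kappa=2$, $\eps=1/1024$, and some $C=2^{\Theta(\ell)}$. Constant $\ell$ gives the first claim. For the second, take $\ell=\Theta(\log\log N)$ small enough that $t$ and $C$ are at most $\sqrt{\log N}$. Then $D^t=N^{O(1)}$ and $n=N^{O(\log\log N)}$, and the gap is $(\log n)^{\Omega(1)}$.
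\end{proof}

\end{document}
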